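\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Identifying Naivety and Discount Functions in Buffer-Stock Saving Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study what the saving behavior of a present-biased consumer with one liquid asset reveals about her preferences and her beliefs about herself. With uninsurable risk, a borrowing limit, and enough transitory variation in the return on saving, her present bias, her perceived present bias, her long-run discount factor, and her nonparametric utility function are all point identified under a completeness condition. No commitment choices or elicited forecasts are needed. The result is global and allows for multiple and discontinuous equilibria. It extends to nonparametric discount functions with decreasing impatience. Identification can fail if either the variation in returns or a binding borrowing limit is absent.
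\end{abstract}

\section{Introduction}

The buffer-stock model with quasi-hyperbolic discounting \citep{hl01} is the basic framework for studying present bias in consumption and saving. With partial naivety \citep{or01}, it has three time preference parameters: the present-bias factor $\beta$, the factor $\hat\beta$ that the consumer attributes to her future selves, and the long-run discount factor $\delta$. The classical results on whether saving behavior reveals them are negative. In homothetic models, a present-biased consumer acts like a less patient exponential one \citep{pp68,laibson96,barro99}. With logarithmic utility, naive and sophisticated consumers act alike \citep{pollak68}. Empirical work has therefore turned to parametric models with additional assets \citep{lrt07}, and behavioral definitions of naivety use choices between menus \citep{ails19}. This leaves open whether the basic model, with its risk and its borrowing limit, is identified from the consumption function.

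We show that it is, given an exclusion restriction and a completeness condition. The exclusion restriction is that the current return on saving varies without affecting preferences or expectations. Theorem \ref{th:main} establishes that $\beta$, $\hat\beta$, $\delta$, and the utility function are then point identified. So is the consumption rule that the consumer, perhaps wrongly, expects to follow. An arbitrarily short interval of returns suffices if she is known to be sophisticated or if utility is analytic. No variation is needed if utility is known. Theorem \ref{th:general} replaces the quasi-hyperbolic form by an arbitrary discount function with decreasing impatience. Under a second completeness condition, it identifies every value of this function, along with the degree of naivety.

The argument has two parts. We first recover, up to location and scale, the value that the consumer attaches to each level of next period's cash on hand. We then use the borrowing limit. Wherever she expects her next self to consume everything, this value is discounted utility, which reveals $\beta\delta$. By revealed preference, it is strictly higher wherever she expects her next self to save. So the data reveal the wealth at which she \emph{expects} to start saving. Naivety is measured by the gap between this threshold and the one at which she \emph{does} start saving.

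The closest earlier work uses Euler equations. \citet{ehlls21} identified nonparametric utility and an exponential discount factor, and \citet{sl21} identified utility and discounting from discrete and continuous choices. For a sophisticated consumer with known utility and a smooth consumption function, the Euler relation of \citet{hl01} is linear in $\delta$ and $\beta\delta$, so that case only needs a rank condition. Under partial naivety, however, the relation involves a consumption rule that is never observed. \citet{bbc21} and \citet{et23} analyzed sophisticated quasi-hyperbolic consumption under certainty by revealed preference, and the latter showed that first-order conditions do not characterize equilibrium. Our proofs work with global optima.

For discrete choices, \citet{hs21} proved that task completion times do not identify time preferences. \citet{ad20} and \citet{adi25} eliminated utility with exclusion restrictions, as we do, and obtained discrete identified sets for exponential and sophisticated agents, respectively. \citet{mmt20} treated partial naivety in a short-horizon discrete choice model. We know of no earlier result that identifies naivety, or a nonparametric discount function, from a consumption function.

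\section{Model}\label{sec:model}

\subsection{Primitives}

Time is discrete and the horizon is infinite. In each period, the consumer observes her cash on hand $x>0$ and the gross return $R>0$ on current saving. She chooses the wealth $m\in[0,Rx)$ to carry forward and consumes $c=x-m/R$. The restriction $m\geq0$ is the borrowing limit. Next period's cash on hand has a density $q(\cdot|m)$ on $(0,\infty)$. Future returns are drawn independently from a distribution $G$ with compact support in $(0,\infty)$, whose largest point is $\bar R$. We allow $G$ to be degenerate, and write $\E$ for the expectation over $R\sim G$.

Fix $a>0$. Let $\cH$ be the space of Borel functions $h$ on $(0,\infty)$ for which $|h(x)|/(x^{-a}+x)$ is bounded, and write
\[
Qh(m)=\int h(x)\,q(x|m)\,dx .
\]

\begin{assumption}\label{as:q}
For each $h\in\cH$, $Qh$ is finite and has a locally Lipschitz derivative on $[0,\infty)$. If $h$ is nondecreasing, so is $Qh$.
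\end{assumption}

A \emph{utility function} is a $u\in\cH$ whose derivative is strictly decreasing and locally Lipschitz, with $u'(0+)=\infty$ and $u'(\infty)=0$. Any constant relative risk aversion is covered by taking $a$ large enough. The time preference parameters satisfy $0<\beta\leq\hat\beta\leq1$ and $0<\delta<1$. We write
\[
d=\beta\delta\qquad\text{and}\qquad\kappa=\hat\beta/\beta\geq 1
\]
for the \emph{one-period discount factor} and the \emph{degree of naivety}. The consumer is sophisticated if $\kappa=1$.

\begin{example}[\textbf{Additive income risk}]\label{ex:gamma}
Next period's cash on hand is $m+y$, where $y$ has a gamma density $f$ with shape parameter above $a+2$. Then $Qh(m)=\int h(x)f(x-m)dx$. For $j=0,1,2$, the integrals $\int|h(m+y)f^{(j)}(y)|dy$ are locally bounded in $m\geq0$. So Assumption \ref{as:q} holds.
\end{example}

\begin{example}[\textbf{Proportional risk}]\label{ex:lognormal}
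Next period's cash on hand is $(m+\bar y)\varepsilon$, with $\bar y>0$ and $\varepsilon$ lognormal. Then $Qh$ is real analytic and Assumption \ref{as:q} holds.
\end{example}

\subsection{Choices}

The consumer believes that her future selves will follow a Borel saving rule $\hat m(x,R)$, with consumption $\hat c=x-\hat m/R$. The associated long-run value $V\in\cH$ satisfies
\[
V(x)=\E\left[u(\hat c(x,R))+\delta\, QV(\hat m(x,R))\right].
\]
She values next period's cash on hand at $\Psi=\beta\delta V$ and wealth carried forward at $\Phi=Q\Psi$. Thus,
\begin{equation}\label{eq:Psi}
\Psi(x)=d\,\E\, u(\hat c(x,R))+\delta\,\E\,\Phi(\hat m(x,R)).
\end{equation}
She thinks that her future selves are sophisticated, with present-bias factor $\hat\beta$, so that
\begin{equation}\label{eq:perceived}
\hat m(x,R)\in\arg\max_{0\leq m<Rx}\left\{u(x-m/R)+\kappa\Phi(m)\right\}.
\end{equation}
Her actual saving rule satisfies
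\begin{equation}\label{eq:actual}
m(x,R)\in\arg\max_{0\leq m<Rx}\left\{u(x-m/R)+\Phi(m)\right\},
\end{equation}
with consumption $c(x,R)=x-m(x,R)/R$.

A \emph{structure} consists of $(u,\beta,\hat\beta,\delta)$ and a pair $(\Psi,\hat m)$, with $\Psi\in\cH$, that solves \eqref{eq:Psi} and \eqref{eq:perceived}. Such a pair is a stationary equilibrium of the kind studied by \citet{hl01}. We do not assume that it is unique, that $\Phi$ is concave, or that the saving rules are continuous.

The following lemma collects standard consequences of optimality \citep{topkis78,ms02}. It applies equally to \eqref{eq:perceived}, with $\kappa\Phi$ in place of $\Phi$. Let $p=1/R$, let $J(x,p)$ be the maximum in \eqref{eq:actual}, and write $\Delta\Phi(m)=\Phi(m)-\Phi(0)$.

\begin{lemma}\label{lem:choice}\leavevmode
\begin{enumerate}
\item[(i)] Maximizers in \eqref{eq:actual} exist. Their consumption is bounded away from zero, locally in $(x,R)$, and limits of maximizers are maximizers. Positive maximizers satisfy $u'(c)=R\Phi'(m)$.
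\item[(ii)] Every selection of maximizers is nondecreasing in $x$ and $R$, and strictly increasing in $x$ where it is positive. For each $R$, the maximizer is unique at all but countably many $x$.
\item[(iii)] There is a threshold $x^*(R)>0$, nonincreasing in $R$, such that zero is a maximizer if and only if $x\leq x^*(R)$, and the only one if $x<x^*(R)$. It is finite if $\Delta\Phi(m)>0$ for some $m$.
\item[(iv)] $J$ is locally Lipschitz. Along any Lipschitz path $(x(t),p(t))$, and for any selection of maximizers, $dJ/dt=u'(c)(\dot x-m\dot p)$ almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
The objective has derivative $\Phi'(m)-u'(x-m/R)/R$. Because $\Phi'$ is locally bounded and $u'(0+)=\infty$, this is negative when consumption is small. That gives (i), and shows that zero is the only maximizer for small $x$.

The derivative is strictly increasing in $x$ and in $R$. So raising either parameter makes every new maximizer at least as large as every old one. Hence, for fixed $R$, the intervals spanned by the maximizers at different $x$ have disjoint interiors. Also, the first-order condition cannot hold for the same $m$ at two values of $x$. This proves (ii). For (iii), let $x^*(R)$ be the supremum of the $x$ at which zero is a maximizer. It is finite if $\Delta\Phi(m)>0$ because $u(x)-u(x-m/R)\to0$ as $x\to\infty$.

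By (i), a maximizer at one point remains feasible nearby, and its payoff is locally uniformly Lipschitz in $(x,p)$. So $J$ is locally Lipschitz. That payoff touches $J$ from below, so their derivatives along a path agree wherever both exist.
\end{proof}

We denote the threshold for problem \eqref{eq:perceived} at $R=\bar R$ by $\hat x$, and call it the \emph{anticipated threshold}. If $x<\hat x$, then $\hat m(x,R)=0$ on the support of $G$. If $x>\hat x$, then zero is not a maximizer in \eqref{eq:perceived} for any $R$ near $\bar R$, and such returns have positive probability.

\section{Identification}\label{sec:identification}

The data consist of $q$, $G$, and the actual rule $m(x,R)$ for all $x>0$ and all $R$ in a set $\cR$ that contains the support of $G$. Returns in $\cR$ outside this support represent one-time offers, such as an unexpected match on current saving. The rule $\hat m$ is not observed. A structure \emph{rationalizes} the data if \eqref{eq:actual} holds for all $x>0$ and $R\in\cR$. Utility can at best be identified up to a positive affine transformation, because such a transformation only rescales $\Psi$ and $\Phi$ and adds a constant to them.

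\begin{definition}
A set $M\subseteq[0,\infty)$ is \emph{determining} if every $h\in\cH$ with $Qh=0$ on $M$ vanishes almost everywhere.
\end{definition}

\begin{assumption}\label{as:data}
The set $\cM=\{m(x,R):x>0,\ R\in\cR\}$ is determining, and $c(\cdot,R)$ is unbounded for each $R\in\cR$.
\end{assumption}

We maintain Assumptions \ref{as:q} and \ref{as:data} throughout. Both concern observables only. The first part of Assumption \ref{as:data} is a completeness condition in the sense of \citet{np03}. It implies that the consumer sometimes saves, because $\{0\}$ is not determining. So $\Delta\Phi(m)>0$ for some $m$, and all thresholds are finite.

Completeness is easy to check in our examples. In Example \ref{ex:gamma}, it holds if some $m(\cdot,R)$ is continuous and unbounded, so that $\cM=[0,\infty)$. Indeed, let $Qh=0$ on $[0,\infty)$. Averaging over a further gamma shock with the same scale $s$ raises the shape parameter to an integer $n$. This gives $\int_m^\infty(x-m)^{n-1}e^{-x/s}h(x)dx=0$ for all $m>0$, and $n$ differentiations give $h=0$ almost everywhere.

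In Example \ref{ex:lognormal}, completeness holds in every equilibrium with some saving. Up to a positive factor, $Qh$ is an entire two-sided Laplace transform, evaluated at an affine function of $\ln(m+\bar y)$. So every set with a finite accumulation point is determining, and $\cM$ has one by Lemma \ref{lem:choice}(ii).

\subsection{Two obstacles}

We first show that neither the borrowing limit nor the variation in returns can simply be dropped. The first point is classical \citep{pp68,pollak68}.

\begin{example}[\textbf{A limit that never binds}]\label{ex:log}
Let $u=\ln$, and let next period's cash on hand equal $m$, in violation of Assumption \ref{as:q}. Then $V(x)=(1-\delta)^{-1}\ln x+\text{constant}$ gives an equilibrium with
\[
c(x,R)=\frac{x}{1+\beta\delta/(1-\delta)}.
\]
Whatever $\cR$ is, these data reveal only $\beta\delta/(1-\delta)$.
\end{example}

Next, suppose that the limit binds but the return is constant. Then a well-behaved consumption function, however it was generated, is consistent with exponential discounting at a continuum of rates.

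\begin{theorem}[\textbf{Nonidentification}]\label{th:non}
In Example \ref{ex:gamma}, let $\cR=\{R\}$ and suppress $R$ as an argument. Suppose that $m(x)$ is zero on some interval $(0,x^*]$, strictly increasing and unbounded on $[x^*,\infty)$, and less than $x$. Suppose that $c(x)$ is strictly increasing and unbounded, with a locally Lipschitz inverse. Then, for every $\delta\in(0,1)$ with $\delta R<1$, some structure with this $\delta$ and $\beta=\hat\beta=1$ rationalizes the data.
\end{theorem}

\begin{proof}
Both $m$ and $c$ are Lipschitz, because both are monotone. We construct the marginal value $\lambda$ of cash on hand. Let $g(x)=\max\{x^{-a}-(x^*)^{-a},0\}$. For $\theta\geq0$, consider the equations
\[
\lambda(x)=1+\theta g(x)\ \text{ for }x\leq x^*,\qquad
\lambda(x)=\min\{1,\ \delta R\,Q\lambda(m(x))\}\ \text{ for }x>x^*.
\]
They define a contraction, in the supremum norm, on the nonincreasing functions from $(x^*,\infty)$ to $[0,1]$. Its fixed point is continuous in $\theta$, because $0\leq Qg\leq Qg(0)<\infty$. The number $\delta R\,Q\lambda(0)$ is below one at $\theta=0$ and tends to infinity with $\theta$. Choose $\theta>0$ so that it equals one. As $Q\lambda$ is nonincreasing,
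\begin{equation}\label{eq:euler}
\lambda(x)\geq\delta R\,Q\lambda(m(x)),\quad\text{with equality for }x\geq x^*.
\end{equation}
In particular, $\lambda$ is locally Lipschitz. Letting $x\to\infty$ gives $\lambda(\infty)=\delta R\lambda(\infty)$, so $\lambda(\infty)=0$.

Let $(0,\bar x)$ be the largest such interval on which $\lambda$ is strictly decreasing, so that $\bar x\geq x^*$. Suppose that $\bar x<\infty$. For $\bar x\leq x<x'$ close to $\bar x$, we have $m(x)<m(x')<\bar x$. Then $\lambda(m(x)+y)\geq\lambda(m(x')+y)$, strictly so for small $y$, and \eqref{eq:euler} gives $\lambda(x)>\lambda(x')$. This contradicts the choice of $\bar x$. So $\lambda$ is strictly decreasing everywhere.

Now let $u'=\lambda\circ c^{-1}$ and $V'=\lambda$. Then $u$ is a utility function, $V\in\cH$, and $(QV)'=Q\lambda$. The objective $u(x-m/R)+\delta QV(m)$ is concave, and \eqref{eq:euler} is its Kuhn--Tucker condition at $m(x)$. By Lemma \ref{lem:choice}(iv), its maximum has derivative $\lambda$, and so equals $V+k$ for a constant $k$. Replacing $V$ by $V+k/(1-\delta)$ gives the required structure.
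\end{proof}

\subsection{Recovering utility and continuation values}

From now on, we compare two structures, indexed by $i=1,2$, that rationalize the same data. The thresholds $x^*(R)$, $R\in\cR$, are observed, and so are common to both. So is
\[
c_*=\inf\{c(x,R):\ m(x,R)>0,\ R\in\cR\}.
\]
Note that $c_*\leq x^*(R)$ for every $R\in\cR$.

The current return is excluded from both $u$ and $\Phi$. Varying it therefore traces out demand for the additive preferences $u(c)+\Phi(m)$. Additive representations are cardinally unique \citep{debreu60}, but we cannot invoke this directly, because demand skips over the regions where preferences are not convex. The next lemma shows that enough remains.

\begin{lemma}\label{lem:u}
If $\cR$ is a nondegenerate interval, then $\rho=u_2'/u_1'$ is constant on $(c_*,\infty)$.
\end{lemma}

\begin{proof}
We index choices by $p=1/R$, and all prices below lie in the observed interval. Let $(c^+,m^+)(x,p)$ be the right limit in $x$ of the observed choice. It exists and is optimal in both structures by Lemma \ref{lem:choice}(i) and (ii). By Lemma \ref{lem:choice}(iv), $J_i$ has right derivative $u_i'(c^+)\geq u_i'(x)>0$ in $x$. Let $\Lambda$ be the set of values that $\rho$ takes on a set of positive Lebesgue measure. It is countable.

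Fix $p_0$, and define $T$ by $J_2(x,p_0)=T(J_1(x,p_0))$. Take any $x_0>x^*(1/p_0)$ and put $v_0=J_1(x_0,p_0)$. For $(v,p)$ near $(v_0,p_0)$, the equation $J_1(e,p)=v$ has a Lipschitz solution $e(v,p)$, at which zero saving is not optimal in the first structure.

Along the path $p\mapsto(e(v,p),p)$, $J_1$ is constant. So Lemma \ref{lem:choice}(iv) gives $\partial e/\partial p=m$ almost everywhere. Both structures have the same observed $m$, so the same lemma shows that $J_2$ is constant along this path. Hence $J_2=T\circ J_1$ near $(x_0,p_0)$. Taking right derivatives in $x$,
\begin{equation}\label{eq:level}
\rho(c_p)=T'_+(v_0)\quad\text{for all $p$ near $p_0$},\qquad\text{where }(c_p,m_p)=(c^+,m^+)(e(v_0,p),p).
\end{equation}

We claim that these $c_p$ do not form a null set. All the bundles $(c_p,m_p)$ yield payoff $v_0$ in the first structure, and each is a cheapest way to do so at its own price. So $c_p+p'm_p\geq c_{p'}+p'm_{p'}$, and likewise with $p$ and $p'$ interchanged. Thus,
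\[
|m_p-m_{p'}|\leq|c_p-c_{p'}|/\min\{p,p'\}.
\]
By the first-order condition, $p=\Phi_1'(m_p)/u_1'(c_p)$ is therefore a Lipschitz function of $c_p$. A Lipschitz function cannot map a null set onto an interval, which proves the claim.

By \eqref{eq:level}, it follows that $\rho(c^+(x_0,p_0))\in\Lambda$ for every $p_0$ and every $x_0>x^*(1/p_0)$. The function $c^+(\cdot,p_0)$ is right continuous and unbounded, and has no upward jumps. So, to the right of any point, it takes every value above its value at that point. Moreover, $c^+(x',p_0)\leq c(x,p_0)+x'-x$ for $x'>x$. Consequently, the values $c^+(x_0,p_0)$ cover $(c_*,\infty)$. The continuous function $\rho$ thus takes countably many values on this interval, and must be constant there.
\end{proof}

\begin{lemma}\label{lem:Psi}
Suppose that $u_1(c)=u_2(c)$ for all positive $c\geq c_*$. Then $\Phi_1-\Phi_2$ is constant, and $\Psi_1-\Psi_2$ equals the same constant almost everywhere.
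\end{lemma}

\begin{proof}
Let $k=\Phi_1(0)-\Phi_2(0)$ and fix $R\in\cR$. At $x=x^*(R)\geq c_*$, zero saving is optimal in both structures, so $J_1-J_2=k$. For $x\geq x^*(R)$, we have $c(x,R)\geq c_*$. So Lemma \ref{lem:choice}(iv) gives $J_1-J_2=k$ for all these $x$. Subtracting current utility gives $\Phi_1(m(x,R))-\Phi_2(m(x,R))=k$. The same holds for $x<x^*(R)$, where $m(x,R)=0$. Hence $Q(\Psi_1-\Psi_2-k)=0$ on $\cM$. By Assumption \ref{as:data}, $\Psi_1-\Psi_2=k$ almost everywhere. Applying $Q$ gives $\Phi_1-\Phi_2=k$ everywhere.
\end{proof}

\subsection{The anticipated threshold}

Lemma \ref{lem:Psi} recovers the value of next period's cash on hand without any knowledge of how the consumer expects it to be used. The next lemma shows that this value reveals the anticipated threshold, and that the threshold reveals her naivety.

\begin{lemma}\label{lem:threshold}
In any structure that rationalizes the data,
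\begin{enumerate}
\item[(i)] $\Psi-du$ is constant on $(0,\hat x)$ and strictly exceeds that constant on $(\hat x,\infty)$; and
\item[(ii)] the degree of naivety satisfies
\begin{equation}\label{eq:kappa}
\frac1\kappa=\sup_{0<m<\bar R\hat x}\ \frac{\Delta\Phi(m)}{u(\hat x)-u(\hat x-m/\bar R)}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Because $\delta-d\kappa=\delta(1-\hat\beta)$, \eqref{eq:Psi} can be written as
\[
\Psi(x)-du(x)-\delta\Phi(0)=d\,\E\left[u(\hat c)-u(x)+\kappa\Delta\Phi(\hat m)\right]+\delta(1-\hat\beta)\,\E\,\Delta\Phi(\hat m).
\]
For $x<\hat x$, the right side is zero. The term in brackets is the gain in \eqref{eq:perceived} from choosing $\hat m$ instead of zero. It is nonnegative, and positive with positive probability if $x>\hat x$. Its nonnegativity also gives
\begin{equation}\label{eq:gain}
\kappa\Delta\Phi(\hat m)\geq u(x)-u(\hat c)\geq0 .
\end{equation}
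This proves (i).

Zero is a maximizer in \eqref{eq:perceived} at $(\hat x,\bar R)$, so the supremum in \eqref{eq:kappa} is at most $1/\kappa$. Let $m_0$ be the limit of $\hat m(x,\bar R)$ as $x\downarrow\hat x$. It is also a maximizer at $(\hat x,\bar R)$. If $m_0>0$, the ratio in \eqref{eq:kappa} equals $1/\kappa$ at $m_0$. If $m_0=0$, the first-order conditions for $x>\hat x$ give $u'(\hat x)=\kappa\bar R\Phi'(0)$ in the limit. The ratio then tends to $1/\kappa$ as $m\downarrow0$.
\end{proof}

\begin{theorem}[\textbf{Point identification}]\label{th:main}
Suppose that two structures rationalize the data and that one of the following holds:
\begin{enumerate}
\item[(a)] $\cR$ is a nondegenerate interval that contains $\kappa_1\bar R$ and $\kappa_2\bar R$;
\item[(b)] $\cR$ is a nondegenerate interval, and $u_1$ and $u_2$ are real analytic; or
\item[(c)] $u_1=u_2$.
\end{enumerate}
Then $(\beta_1,\hat\beta_1,\delta_1)=(\beta_2,\hat\beta_2,\delta_2)$, and $u_2$ is a positive affine transformation of $u_1$. Moreover, for each $R$, $\hat m_1(x,R)=\hat m_2(x,R)$ at all but countably many $x$.
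\end{theorem}

\begin{proof}
In cases (a) and (b), Lemma \ref{lem:u} lets us transform $u_2$ so that $u_1(c)=u_2(c)$ for all positive $c\geq c_*$. So Lemma \ref{lem:Psi} applies in all three cases. Let $\underline x=\min\{\hat x_1,\hat x_2\}>0$.

\emph{Step 1: $u_1=u_2$ on $[\underline x,\infty)$.} This is immediate in case (c) and follows by analytic continuation in case (b). In case (a), it suffices to show that $\hat x_i\geq c_*$. Take $x>\hat x_i$. Some $m>0$ satisfies $\kappa_i\Delta\Phi_i(m)>u_i(x)-u_i(x-m/\bar R)$. Because $u_i$ is concave and $\kappa_i\geq1$,
\[
u_i(x)-u_i\!\left(x-\frac{m}{\kappa_i\bar R}\right)\leq\frac{u_i(x)-u_i(x-m/\bar R)}{\kappa_i}<\Delta\Phi_i(m).
\]
So zero is not a maximizer in \eqref{eq:actual} at the observed return $\kappa_i\bar R$. Hence $x>x^*(\kappa_i\bar R)\geq c_*$, as required.

\emph{Step 2: $d_1=d_2$ and $u_1=u_2$ everywhere.} By Lemmas \ref{lem:Psi} and \ref{lem:threshold}(i), the continuous function $d_1u_1-d_2u_2$ is constant on $(0,\underline x)$. So $d_1u_1'=d_2u_2'$ on $(0,\underline x]$. At $\underline x$, Step 1 gives $u_1'=u_2'>0$. Hence $d_1=d_2$, and $u_1=u_2$ on $(0,\underline x]$ as well. Write $d$ and $u$ for the common values.

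\emph{Step 3: beliefs coincide.} Suppose that $\hat x_1<\hat x_2$. By Lemma \ref{lem:threshold}(i), $\Psi_1-\Psi_2$ is constant on $(0,\hat x_1)$ and strictly larger on $(\hat x_1,\hat x_2)$. This contradicts Lemma \ref{lem:Psi}. By symmetry, $\hat x_1=\hat x_2$. As $\Delta\Phi_1=\Delta\Phi_2$, \eqref{eq:kappa} gives $\kappa_1=\kappa_2$. So $\hat m_1$ and $\hat m_2$ solve the same problem \eqref{eq:perceived}. By Lemma \ref{lem:choice}(ii), they agree as claimed. By Fubini's theorem, for almost every $x$ they agree $G$-almost surely.

\emph{Step 4: $\delta_1=\delta_2$.} Subtract the two versions of \eqref{eq:Psi}. By Lemma \ref{lem:Psi} and Steps 2 and 3,
\[
(\delta_1-\delta_2)\,\E\,\Delta\Phi_1(\hat m_1(x,R))
\]
is almost everywhere constant in $x$. The expectation is zero below the anticipated threshold and, by \eqref{eq:gain}, positive above it. So $\delta_1=\delta_2$. Finally, $\beta=d/\delta$ and $\hat\beta=\kappa\beta$.
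\end{proof}

Case (a) leaves utility nonparametric. It places no restriction on the parameters if $\cR$ is unbounded above, and it covers all sophisticated consumers for any interval $\cR$. In between, a prior bound on naivety tells us how much variation suffices. For example, if $\beta\geq1/2$, one-time matches of up to one hundred percent are enough. Case (b) covers the usual parametric utility functions. Case (c) needs only a constant return.

The proof is constructive. The slope of $\Psi$ relative to $u$ at low wealth is $\beta\delta$. The point where $\Psi-\beta\delta u$ starts to rise is $\hat x$, and \eqref{eq:kappa} converts it into $\hat\beta/\beta$. If $\Phi$ is concave, the supremum in \eqref{eq:kappa} is approached as $m\downarrow0$. The same formula applies to the actual threshold with $\kappa=1$, and we obtain
\[
\frac{\hat\beta}{\beta}=\frac{u'(\hat x)}{u'(x^*(\bar R))}.
\]

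\section{Extension to general discount functions}\label{sec:general}

The observational equivalence in \citet{barro99} covers general discount functions. We now show that our identification result extends to them as well.

\subsection{Model}

Let the consumer give weight one to current utility and weight $D(k)>0$ to utility $k\geq1$ periods ahead, with $\sum_kD(k)<\infty$. She believes that her future selves will use the weights $\hat D(0)=1$ and $\hat D(k)=\kappa D(k)$, $k\geq1$, for some $\kappa\geq1$. As before, naivety means underestimating the weight that they will give to their own present. We assume \emph{decreasing impatience}:
\begin{equation}\label{eq:DI}
\hat D(k+1)/\hat D(k)\ \text{ is nondecreasing in }k\geq0 .
\end{equation}
Summability then implies that $D$ is decreasing. For $D(k)=\beta\delta^k$, \eqref{eq:DI} says that $\hat\beta\leq1$. It also holds if $\hat D$ is a summable generalized hyperbola or any other summable mixture of exponentials.

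Given a Borel rule $\hat m$, define expected current utility and the perceived transition operator by
\[
\bar u(x)=\E\,u(\hat c(x,R))\qquad\text{and}\qquad Ph(x)=\E\,Qh(\hat m(x,R)).
\]
A structure is now a list $(u,D,\kappa,\hat m)$ such that $\sum_{k\geq0}D(k+1)P^k|\bar u|\in\cH$ and \eqref{eq:perceived} holds with
\begin{equation}\label{eq:series}
\Psi=\sum_{k\geq0}D(k+1)P^k\bar u\qquad\text{and}\qquad\Phi=Q\Psi .
\end{equation}
Actual choices still satisfy \eqref{eq:actual}, and the one-period discount factor is $d=D(1)$.

\subsection{Identification}

Lemmas \ref{lem:choice}--\ref{lem:Psi} and \ref{lem:threshold}(ii) do not use the recursion \eqref{eq:Psi}, so they continue to hold. Lemma \ref{lem:threshold}(i) needs a new proof. The terms $P^k\bar u$ in \eqref{eq:series} need not be increasing in wealth, because consumption can jump down. We regroup them into monotone terms using a lemma of \citet{kaluza28}.

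\begin{lemma}\label{lem:kaluza}
Lemma \ref{lem:threshold}(i) holds for the structures of this section.
\end{lemma}

\begin{proof}
Define $f_1,f_2,\ldots$ recursively by $\hat D(k)=\sum_{j=1}^kf_j\hat D(k-j)$, $k\geq1$. Then $f_1=\kappa d$. Kaluza's lemma states that $f_j\geq0$ for all $j$. This follows by induction from \eqref{eq:DI} and the identity
\[
\hat D(k)f_{k+1}=\sum_{j=1}^kf_j\left[\hat D(k+1)\hat D(k-j)-\hat D(k)\hat D(k+1-j)\right].
\]
Let $W(x)$ be the expectation over $R$ of the maximum in \eqref{eq:perceived}. Then
\[
W=\bar u+\kappa P\Psi=\sum_{k\geq0}\hat D(k)P^k\bar u.
\]
Each $P^jW$ belongs to $\cH$, because \eqref{eq:DI} gives $\hat D(k)\leq\hat D(k+j+1)/\hat D(1)^{j+1}$. Substitute the recursion for $\hat D(k+1)$ into \eqref{eq:series}. All coefficients are nonnegative and the series converges absolutely, so we may rearrange it to get $\kappa\Psi=\sum_{j\geq1}f_jP^{j-1}W$. Thus,
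\[
\Psi-du=d\,(W-u)+\kappa^{-1}\sum_{j\geq2}f_jP^{j-1}W .
\]
The function $W-u$ equals $\kappa\Phi(0)$ below $\hat x$ and strictly exceeds it above $\hat x$. Moreover, $W$ is increasing, and $P$ preserves monotonicity by Assumption \ref{as:q} and Lemma \ref{lem:choice}(ii). So each term of the last sum is nondecreasing. Each is also constant below $\hat x$, where $\hat m=0$.
\end{proof}

Call $P$ \emph{complete} if every $h\in\cH$ with $Ph=0$ almost everywhere vanishes almost everywhere.

\begin{theorem}[\textbf{General discount functions}]\label{th:general}
Suppose that two structures of this section rationalize the data and that (a), (b), or (c) of Theorem \ref{th:main} holds. Then $\kappa_1=\kappa_2$, $D_1(1)=D_2(1)$, and their utility functions and perceived saving rules agree as in Theorem \ref{th:main}. If, in addition, $P_1$ is complete, then $D_1(k)=D_2(k)$ for all $k\geq1$.
\end{theorem}

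\begin{proof}
Steps 1--3 in the proof of Theorem \ref{th:main} use only \eqref{eq:perceived}, \eqref{eq:actual}, and Lemmas \ref{lem:choice}--\ref{lem:threshold}. With Lemma \ref{lem:kaluza}, they prove the first claim. They also show that, once utilities are normalized to be equal, $\Psi_1-\Psi_2$ is almost everywhere constant, and $\bar u_1=\bar u_2$ and $P_1h=P_2h$ almost everywhere for each $h\in\cH$.

For $j\geq1$, let $b_j=D_1(j)-D_2(j)$ and
\[
g_j=\sum_{k\geq0}D_1(j+k)P_1^k\bar u_1-\sum_{k\geq0}D_2(j+k)P_2^k\bar u_2 .
\]
Each $g_j$ belongs to $\cH$, because $D_1$ and $D_2$ are decreasing. Splitting off the terms with $k=0$,
\begin{equation}\label{eq:peel}
g_j=b_j\bar u_1+P_1g_{j+1}\quad\text{almost everywhere}.
\end{equation}
Suppose that $g_j$ is almost everywhere constant, as $g_1=\Psi_1-\Psi_2$ is. Below the anticipated threshold, the right side of \eqref{eq:peel} equals $b_ju(x)+Qg_{j+1}(0)$. As $u$ is strictly increasing, $b_j=0$. So $P_1g_{j+1}$ is almost everywhere constant. Because $P_1$ preserves constants and is complete, $g_{j+1}$ is almost everywhere constant too. By induction, $b_j=0$ for all $j$.
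\end{proof}

The first part of Theorem \ref{th:general} identifies $P$, so its completeness is a property of the data. Suppose that the consumer expects a constant return, as in the standard model. Then $Ph(x)=Qh(\hat m(x,\bar R))$. In Example \ref{ex:gamma}, $P$ is complete whenever $\hat m(\cdot,\bar R)$ is continuous and unbounded. In Example \ref{ex:lognormal}, it is complete in every equilibrium, because $\hat m(\cdot,\bar R)$ is strictly increasing above $\hat x$.

\section{Concluding remarks}

In Example \ref{ex:log}, a change in wealth has the same effect on utility at every future date. Behavior then depends on one sum of discount weights. A borrowing limit separates the dates. When the consumer expects it to bind next period, extra cash in that period affects utility in that period only. Her attitude to risk over such states isolates one discount weight, and \eqref{eq:peel} repeats the argument for the others.

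Our results concern identification from an individual's saving rule, with correct beliefs about exogenous risks and no persistent state other than wealth. They do not address unobserved heterogeneity or sampling error. In particular, recovering $\Psi$ from $\Phi$ is an ill-posed inverse problem, so fully nonparametric estimates may converge slowly. The proofs do indicate where the information lies: in the response of saving to transitory returns, and in the saving of consumers who face a substantial risk of being constrained next period.

\end{document}
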